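\documentclass[10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fs}{\mathfrak s}

\title{Multiplicative Vassiliev invariants for braids on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the universal Vassiliev invariant of braids with $n\geq 3$ strings on a closed oriented surface of positive genus can be made multiplicative by allowing $\ell^p$ sums of labeled chord diagrams. This happens exactly when the surface is the torus and $p>2$. In all other cases an obstruction appears in degree three, already on the normal closure $K_n$ of the pure braids of a disc. In particular $K_n$ is not $1$-formal. We also construct, in every genus, a multiplicative invariant with values in a larger algebra, through which all complex Vassiliev invariants factor.
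\end{abstract}

\section{Definitions and statements}

\subsection{Introduction}

The universal Vassiliev invariant of Artin braids can be chosen to be a homomorphism \cite{Ko,Kon}. For braids on a closed oriented surface $M$ of positive genus, Gonz\'alez-Meneses and Paris \cite{GP} constructed a universal invariant with values in chord diagrams labeled by $\pi_1(M)$. Two steps of their construction ignore products: the choice of a set-theoretic section modulo a normal subgroup $K_n$, and an expansion of $K_n$ itself, obtained by combing. Bellingeri and Funar \cite{BF} proved that no universal invariant with this target is multiplicative on the whole braid group.

Two questions remain. Can one at least make the invariant multiplicative on $K_n$? Can one repair it by allowing infinite sums of diagrams, which is what iterated integrals on the universal cover produce? One might expect a positive answer to the first question. Indeed, $K_n$ is the fundamental group of an orbit configuration space \cite{CKX}, which is locally the complement of a complex hyperplane arrangement, and groups of finite arrangements are $1$-formal. We show that the answer is negative. We answer the second question for $\ell^p$ sums and for arbitrary sums. In genus at least two, the obstruction is the Euler number of $M$.

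These results fall short of the main open problems of the subject. They decide neither whether Vassiliev invariants separate knots nor whether surface braid groups are linear.

The constructions of Section 2 adapt the connection of Kohno and Kontsevich. The main new argument is in Section 3. Its closest relatives are Rybnikov's use of small nilpotent quotients of arrangement groups \cite{Ry} and Matei's Massey products modulo a prime for monomial arrangements \cite{Ma}. The formality results of \cite{Be,En} concern a different filtration, the lower central series of the pure braid group of $M$.

\subsection{Braids and their lifts}

Let $M$ be a closed oriented surface of genus $g\geq1$, and let $\pi=\pi_1(M)$. We realize the universal cover $\widetilde M$ as $\CC$ if $g=1$, and as the upper half-plane if $g\geq 2$. The group $\pi$ acts by translations in the first case and by M\"obius transformations in the second.

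Fix points $P_1,\dots,P_n$ in a disc of $M$, and a lift of this disc. The preimage $X$ of these points is then identified with $\pi\times\{1,\dots,n\}$. Let $B_n(M)$ be the braid group and $PB_n(M)$ its pure subgroup. A braid $b$ lifts to a path of $\pi$-equivariant injections
$$z^\tau:X\longrightarrow\widetilde M,\qquad 0\leq\tau\leq1,$$
starting at the inclusion. We write $z^1(x)=x\,\varphi(b)$. This defines a homomorphism $\varphi$ onto the group $H_n=\pi^n\rtimes\Sigma_n$ of $\pi$-equivariant permutations of $X$, acting on the right. We set $K_n=\ker\varphi$.

A {\em chord} is the $\pi$-orbit of a pair $\{x,y\}\subset X$ whose elements lie over different points of $M$. The orbit of $\{(1,i),(\gamma,j)\}$ is denoted by $(i,j,\gamma)=(j,i,\gamma^{-1})$. For $k\in K_n$ and a chord $e\ni\{x,y\}$, let $w_e(k)$ be the winding number of the loop $z^\tau(x)-z^\tau(y)$ around $0$. It vanishes for all but finitely many $e$.

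\subsection{Chord diagrams and infinite sums}

Let $\A_n$ be the graded $\CC$-algebra with one generator $t_e$ of degree one for each chord, and with relations
$$[t_{i,j,\gamma},t_{k,l,\delta}]=0,\qquad
[t_{i,j,\gamma},\,t_{j,k,\delta}+t_{i,k,\gamma\delta}]=0,$$
where different letters $i,j,k,l$ denote different indices. It is the enveloping algebra of the Lie algebra $L_n$ with the same presentation. The group $H_n$ acts by $h\cdot t_e=t_{eh^{-1}}$. In particular, $(\mu_1,\dots,\mu_n)\cdot t_{i,j,\gamma}=t_{i,j,\mu_i\gamma\mu_j^{-1}}$. We put $w(k)=\sum_e w_e(k)t_e$, so that $w(bkb^{-1})=\varphi(b)\cdot w(k)$.

Let $(V_d)$ be the Vassiliev filtration of $\CC[B_n(M)]$. A Vassiliev invariant of type $d$ is a linear form vanishing on $V_{d+1}$. We use the following results of \cite{GP} (Theorem 1.3 and Subsections 2.2, 2.3 and 3.2).
\begin{itemize}
\item[(G1)] $V_d$ is spanned by the products $(k_1-1)\cdots(k_d-1)b$, with $k_i\in K_n$ and $b\in B_n(M)$. Sending such a product to $w(k_1)\cdots w(k_d)\varphi(b)$ gives an isomorphism $\bigoplus V_d/V_{d+1}\simeq\A_n\rtimes\CC[H_n]$.
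\item[(G2)] The Lie ring of the lower central series $(\Gamma_dK_n)$ has the above presentation over $\ZZ$, and $w$ is the abelianization map. As a vector space, $L_n=F_1\oplus\dots\oplus F_{n-1}$, where $F_i$ is the free Lie algebra on the $t_{i,j,\gamma}$ with $j>i$.
\item[(G3)] The map $K_n\to K_{n-1}$ which forgets a string has a homomorphic section.
\end{itemize}

By (G2), the {\em ordered monomials} $t_{i_1,j_1,\gamma_1}\cdots t_{i_d,j_d,\gamma_d}$, with $i_r<j_r$ and $i_1\leq\dots\leq i_d$, form a basis of $\A_n$. Let $\overline\A_n$ be the graded space whose degree $d$ part consists of all formal sums of ordered monomials of degree $d$. For $1\leq p\leq\infty$, let $\A_n^{(p)}$ be the subspace of sums whose coefficients are in $\ell^p$.

These spaces are algebras with an action of $H_n$. To see this, note that a monomial is put in order by repeating a rewriting of two consecutive factors. This rewriting produces at most three terms. In each of them the pair of labels is changed by a bijection of $\pi^2$, such as $(\delta,\gamma)\mapsto(\gamma,\gamma\delta)$, which depends only on the string indices. So reordering in degree $d$ is a finite signed sum of relabelings by bijections of $\pi^d$. It is therefore bounded on $\ell^p$ and continuous for coefficientwise convergence.

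\subsection{Statements}

Let $E=\bigoplus E^d$ be a graded algebra with $E^0=\CC$. Assume that $E$ contains $\A_n$ as a graded subalgebra, and that the action of $H_n$ extends to $E$. An {\em expansion} of $K_n$ in $E$ is a homomorphism
$$Z=1+Z_1+Z_2+\cdots:\ K_n\longrightarrow 1+\prod_{d\geq1}E^d$$
such that $Z_1=w$. A {\em $3$-expansion} is defined in the same way, modulo terms of degree at least $4$. A {\em multiplicative invariant} of $B_n(M)$ in $E$ is an extension of an expansion to a map on $B_n(M)$, with the same target, such that
\begin{equation}\label{mult}
Z(bb')=Z(b)\;\bigl(\varphi(b)\cdot Z(b')\bigr).
\end{equation}
Equivalently, $u(b)=Z(b)\varphi(b)$ defines an algebra homomorphism $\CC[B_n(M)]\to\bigl(\prod E^d\bigr)\rtimes\CC[H_n]$.

Every Vassiliev invariant factors linearly through such a map $u$. Indeed, the graded map of $u$ is the isomorphism of (G1) followed by the inclusion of $\A_n$ in $E$. Hence the truncation of $u$ to degrees at most $d$ has kernel exactly $V_{d+1}$.

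Our main result is the following.

\begin{theorem}\label{main}
Let $n\geq3$ and $1\leq p\leq\infty$. The following conditions are equivalent.
\begin{enumerate}
\item $K_n$ has a $3$-expansion in $\A_n^{(p)}$.
\item $B_n(M)$ has a multiplicative invariant in $\A_n^{(p)}$.
\item $M$ is the torus and $p>2$.
\end{enumerate}
Moreover, if $g\geq2$, then $K_n$ has no $3$-expansion in $\overline\A_n$.
\end{theorem}

The hypothesis $n\geq 3$ is needed, since $K_2$ is a free group.

\begin{corollary}
For $g\geq1$ and $n\geq3$, the Malcev Lie algebra of $K_n/\Gamma_4K_n$ is not isomorphic to its associated graded Lie algebra. So $K_n$ is not $1$-formal.
\end{corollary}

\begin{proof}
Such an isomorphism can be normalized to induce the identity in degree one. Its exponential is then a $3$-expansion in $\A_n\subset\A_n^{(1)}$.
\end{proof}

For example, the complement in $\CC^3$ of the locally finite family of hyperplanes $z_i-z_j=\gamma$, with $i<j$ and $\gamma\in\ZZ[\sqrt{-1}]$, has a fundamental group which is not $1$-formal.

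Our second result shows that the obstruction disappears in an algebra $\mathcal P_n$ of $\pi$-periodic spherical chord diagrams, defined in Subsection \ref{finite}.

\begin{theorem}\label{periodic}
For all $g\geq1$ and $n\geq 2$, the algebra $\A_n$ embeds $H_n$-equivariantly in $\mathcal P_n$, and $B_n(M)$ has a multiplicative invariant in $\mathcal P_n$.
\end{theorem}

We do not claim that $\A_n$ is dense in $\mathcal P_n$, so the factorization of a Vassiliev invariant through this map need not be unique.

\section{Construction of multiplicative invariants}

We first compare labeled diagrams with ordinary diagrams on finitely many lifted strings. We then prove Theorem \ref{periodic}, and finally the implication $(3)\Rightarrow(2)$ of Theorem \ref{main}.

\subsection{Finite sets of lifted strings}\label{finite}

For a finite set $S$, let $\ft_S$ be the Lie algebra generated by the $t_{xy}=t_{yx}$, for $x\neq y$ in $S$, with relations
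$$[t_{xy},t_{x'y'}]=0,\qquad [t_{xy},t_{xz}+t_{yz}]=0$$
for distinct indices. Let $\fs_S$ be its quotient by the relations $\sum_{y\neq x}t_{xy}=0$, for $x\in S$. We use two classical facts \cite{Ko,Ih}. For fixed $x$, the $t_{xy}$ freely generate a free Lie subalgebra of $\ft_S$. If $|S|\geq4$, any $|S|-2$ of them freely generate a free Lie subalgebra of $\fs_S$.

For $S\subset S'$ there are forgetful maps $\ft_{S'}\to\ft_S$ and $\fs_{S'}\to\fs_S$, which kill the generators having an index outside $S$. We define the degree $d$ part of $\mathcal P_n$ by
$$\mathcal P_n^d=\Bigl(\varprojlim_{S\subset X}\ U(\fs_S)^d\Bigr)^{\pi},$$
where $S$ runs over the finite subsets of $X$ and $\pi$ acts by renaming indices. An element $h\in H_n$ acts on $\mathcal P_n$ by renaming $x$ as $xh^{-1}$.

For a finite set $S\subset X$, put
$$\iota_S(t_e)=\sum_{\{x,y\}\in e,\ \{x,y\}\subset S}t_{xy}.$$
This defines a homomorphism $\iota_S:\A_n\to U(\ft_S)$. Indeed, each pair in $(i,j,\gamma)$ meets exactly one pair in $(j,k,\delta)$ and exactly one pair in $(i,k,\gamma\delta)$, and these three pairs form a triangle. The map $\iota_S$ kills all but finitely many generators, so it extends to $\overline\A_n$. Passing to the quotients $U(\fs_S)$, we obtain an $H_n$-equivariant homomorphism $\iota:\A_n\to\mathcal P_n$.

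\begin{lemma}\label{inj}
The map $\iota$ is injective.
\end{lemma}

\begin{proof}
Let $0\neq l=\sum l_i\in L_n$, with $l_i\in F_i$, and let $i$ be the largest index such that $l_i\neq0$. Let $S$ consist of the point $x=(1,i)$, of all points $(\gamma,j)$ such that $t_{i,j,\gamma}$ occurs in $l_i$, and of two more points over $P_n$. Then $\iota_S$ kills $l_1,\dots,l_{i-1}$. It sends the generators occurring in $l_i$ to distinct elements $t_{xy}$, which are free in $\fs_S$. So the image of $l$ in $\fs_S$ is not zero.

It follows that every finite dimensional subspace of $L_n$ injects into some $\fs_S$. The lemma now follows from the Poincar\'e--Birkhoff--Witt theorem.
\end{proof}

\subsection{Proof of Theorem \ref{periodic}}

On the space of injections $z:S\to\CC$, consider the form
$$\Omega_S=\frac1{2\pi\sqrt{-1}}\sum_{\{x,y\}\subset S}t_{xy}\;d\log\bigl(z(x)-z(y)\bigr)$$
with values in $\fs_S$. It is flat \cite{Ko}. It is also invariant under M\"obius transformations, wherever these are finite. Indeed, replacing $z$ by $(az+b)/(cz+d)$ changes the sum by
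$$-\sum_x\Bigl(\sum_{y\neq x}t_{xy}\Bigr)\,d\log\bigl(cz(x)+d\bigr)=0.$$

For $b\in B_n(M)$, let $Z_S(b)=\sum_{d\geq 0}\int\Omega_S\cdots\Omega_S$ be the series of iterated integrals along $z^\tau|_S$, with earlier times written on the left. By flatness it depends only on $b$. These series are compatible with the forgetful maps. For $\alpha\in\pi$ we have $z^\tau(\alpha x)=\alpha z^\tau(x)$, so M\"obius invariance shows that $Z_{\alpha S}(b)$ is obtained from $Z_S(b)$ by renaming. Hence the $Z_S(b)$ define an element $Z(b)$ of $\prod\mathcal P_n^d$.

If $b'$ lifts to $z'^\tau$, then $bb'$ lifts to $z^\tau$ followed by $x\mapsto z'^\tau(x\varphi(b))$. This gives (\ref{mult}). For $k\in K_n$, the term of degree one records the winding numbers, so it equals $\iota(w(k))$. Together with Lemma \ref{inj}, this proves the theorem. \qed

\subsection{The torus}\label{torus}

Assume that $\pi$ is a lattice in $\CC$ and that $p>2$. A $\pi$-equivariant injection $z:X\to\CC$ is given by $(z_1,\dots,z_n)\in\CC^n$ with $z_i-z_j\notin\pi$ for $i\neq j$. On the space of these injections, put
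$$\Omega=\sum_e t_e\,\omega_e,\qquad
\omega_{i,j,\gamma}=\frac1{2\pi\sqrt{-1}}\;\frac{dz_i-dz_j}{z_i-z_j-\gamma}.$$
The family $(1/|\gamma|)_{\gamma\neq0}$ is in $\ell^p$. So $\Omega$ is a closed holomorphic form with values in the degree one part of $\A_n^{(p)}$, which is a Banach space.

We have $\Omega\wedge\Omega=0$, for the following reasons. Two chords joining the same two strings have proportional forms. Two chords with no common string commute. Every other pair of chords lies in a unique triple
$$a=(i,j,\gamma),\qquad b=(j,k,\delta),\qquad c=(i,k,\gamma+\delta).$$
Since $[t_a,t_b]=[t_b,t_c]=[t_c,t_a]$, this triple contributes
$$[t_a,t_b]\;(\omega_a\wedge\omega_b+\omega_b\wedge\omega_c+\omega_c\wedge\omega_a),$$
which is zero by Arnold's identity. Each coefficient of $\Omega\wedge\Omega$ is a finite sum, so this regrouping is legitimate.

Let $Z(b)$ be the series of iterated integrals of $\Omega$ along the lift of $b$. Its terms lie in $\A_n^{(p)}$ because multiplication is bounded in each degree, and they depend only on $b$ by flatness. The substitution $z\mapsto(x\mapsto z(xh))$ turns $\omega_e$ into $\omega_{eh}$, hence $\Omega$ into $h\cdot\Omega$. This gives (\ref{mult}). Finally, $Z_1=w$ on $K_n$. So $(3)\Rightarrow(2)$ holds in Theorem \ref{main}.

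\section{The obstruction in degree three}

It remains to exclude $3$-expansions. The proof has four steps. In the first, we compare a $3$-expansion with its conjugates and obtain a cocycle on the pure braid group with values in derivations. In the second and third, we show that a derivation has a canonical inner part. In the fourth, we evaluate the inner part of the cocycle on a product of commutators.

We may assume that $n=3$. Indeed, by (G3) the forgetful map $K_n\to K_3$ has a section. Compose a $3$-expansion of $K_n$ with this section, and then kill all chords touching a forgotten string. The result is a $3$-expansion of $K_3$, with $\ell^p$ coefficients if the original one had them.

\subsection{From an expansion to a cocycle}

A {\em triangle} is the set of three chords determined by three points of $X$ lying over $P_1$, $P_2$ and $P_3$. The relations of $\A_3$ are $[t_e,s]=0$, where $e$ belongs to a triangle and $s$ is the sum of the three generators of that triangle. By a {\em derivation} we mean a linear map $D:\A_3^1\to\overline\A{}_3^{\,2}$ such that
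\begin{equation}\label{der}
[Dt_e,s]+[t_e,Ds]=0
\end{equation}
for all such $e$ and $s$. The group $\pi^3$ acts on derivations by $(\mu\cdot D)(t)=\mu\cdot D(\mu^{-1}\cdot t)$.

Let $Z$ be a $3$-expansion of $K_3$ in $\overline\A_3$. For $b\in PB_3(M)$, the map
$$Z^b(k)=\varphi(b)\cdot Z(b^{-1}kb)$$
is another $3$-expansion.

\begin{lemma}\label{cocycle}
There is a unique derivation $D_b$ such that $D_b(w(k))=Z_2(k)-Z^b_2(k)$ for all $k\in K_3$. One has
$$D_{bb'}=D_b+\varphi(b)\cdot D_{b'},\qquad\text{and}\qquad D_k=[w(k),\,\cdot\,]\quad\text{for }k\in K_3.$$
If $Z$ has $\ell^p$ coefficients, then so has each $D_bt_e$.
\end{lemma}

\begin{proof}
Every $3$-expansion satisfies $Z_2(kk')=Z_2(k)+Z_2(k')+w(k)w(k')$. So $Z_2-Z_2^b$ is additive, and it factors through $w$ by (G2). This defines $D_b$ and proves the last assertion.

Choose $k,k'$ with $w(k)=t_e$ and $w(k')=s$, and let $r=kk'k^{-1}k'^{-1}$. By (G2), $r$ belongs to $\Gamma_3K_3$. On this subgroup a $3$-expansion is determined by its part of degree one, so $Z(r)=Z^b(r)$. On the other hand, since $[t_e,s]=0$,
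$$Z_3(r)=[Z_2(k),s]+[t_e,Z_2(k')],$$
and the same holds for $Z^b$. Subtracting gives (\ref{der}).

The cocycle identity follows from $Z^{bb'}=(Z^{b'})^b$. The formula for $D_k$ follows from $Z^k=Z(k)^{-1}Z(\cdot)Z(k)$.
\end{proof}

\subsection{A computation with four points}

Let $\ft_3=\ft_{\{1,2,3\}}$ and $\ft_4=\ft_{\{1,2,3,4\}}$. The degree two part of $\ft_4$ has the basis
$$Y_0=[t_{12},t_{13}],\qquad Y_{ij}=[t_{i4},t_{ij}]\quad(1\leq i<j\leq3).$$

\begin{lemma}\label{four}
Let $D:\ft_3\to\ft_4$ be a Lie algebra derivation raising degrees by one. Let $\alpha_{ij}$ be the coefficient of $Y_{ij}$ in $Dt_{ij}$. Then $\alpha_{13}-\alpha_{23}=\alpha_{12}$.
\end{lemma}

\begin{proof}
Put $s=t_{12}+t_{13}+t_{23}$. For each generator $t$ of $\ft_3$ we have $[Dt,s]+[t,Ds]=0$. Take $t=t_{13}$ or $t=t_{23}$, and forget the index $3$. Since $[Y_{12},t_{12}]\neq0$, we find that $Y_{12}$ does not occur in $Dt$. By symmetry, each $Dt_{ij}$ is a combination of $Y_{ij}$ and $Y_0$.

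Subtract from $D$ its composite with the forgetful map $\ft_4\to\ft_3\subset\ft_4$. Subtract also the inner derivation $[\alpha_{13}t_{14}+\alpha_{23}t_{24},\,\cdot\,]$. We obtain a derivation $D'$ with
$$D't_{13}=D't_{23}=0,\qquad D't_{12}=\kappa Y_{12},\qquad\kappa=\alpha_{12}-\alpha_{13}+\alpha_{23}.$$
The relation for $t=t_{13}$ now reads $\kappa[t_{13},Y_{12}]=0$. But $Y_{12}=-[t_{14},t_{24}]$, so
$$[t_{13},Y_{12}]=-\bigl[[t_{14},t_{34}],t_{24}\bigr].$$
This is not zero, because $t_{14},t_{24},t_{34}$ are free. Hence $\kappa=0$.
\end{proof}

\subsection{The inner part of a derivation}

Let $D$ be a derivation. For distinct chords $e,e'$ joining the same two strings, the words $t_{e'}t_e$ and $t_et_{e'}$ are ordered monomials. We set
$$c(e,e')=\tfrac12\bigl(\text{coefficient of }t_{e'}t_e\text{ in }Dt_e\;-\;\text{coefficient of }t_et_{e'}\text{ in }Dt_e\bigr),$$
and we write $c_D(\gamma,\varepsilon)=c\bigl((1,2,\gamma),(1,2,\varepsilon)\bigr)$. Fix an element $\gamma_0\neq1$ of $\pi$.

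\begin{proposition}\label{split}
There are unique functions $f_D:\pi\to\CC$ and $h_D:\pi\setminus\{1\}\to\CC$ such that $h_D(\gamma_0)=0$ and
\begin{equation}\label{cfh}
c_D(\gamma,\varepsilon)=f_D(\varepsilon)+h_D(\gamma\varepsilon^{-1})\qquad\text{for all }\gamma\neq\varepsilon.
\end{equation}
They are linear in $D$ and have the following properties.
\begin{enumerate}
\item $h_D$ is invariant under conjugation and under inversion.
\item $f_{\mu\cdot D}(\varepsilon)=f_D(\mu_1^{-1}\varepsilon\mu_2)$ for all $\mu=(\mu_1,\mu_2,\mu_3)\in\pi^3$.
\item If $D=[\sum_e a_et_e,\,\cdot\,]$, then $f_D(\varepsilon)=a_{1,2,\varepsilon}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $y\neq y'$ be points of $X$ over $P_j$, and let $x$ lie over another base point. Write $c(x;y,y')=c(e,e')$, where $e$ and $e'$ are the chords of $\{x,y\}$ and $\{x,y'\}$.

Take $x_1,x_2$ over the two base points other than $P_j$, and number the elements of $S=\{x_1,x_2,y,y'\}$ as $1,2,3,4$. For a Lie algebra $\mathfrak g$, the symmetrization isomorphism gives a projection $\mathrm{pr}:U(\mathfrak g)\to\mathfrak g$. This projection is natural, commutes with the adjoint action, and sends a product $vv'$ of two elements of $\mathfrak g$ to $\frac12[v,v']$. The map $\iota_S$ sends the generators of the triangle of $x_1,x_2,y$ to $t_{12},t_{13},t_{23}$. So, by (\ref{der}), the map $\mathrm{pr}\circ\iota_S\circ D$ defines a derivation $\ft_3\to\ft_4$.

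For this derivation, forgetting $x_2$ shows that $\alpha_{13}=c(x_1;y,y')$, and forgetting $x_1$ shows that $\alpha_{23}=c(x_2;y,y')$. Forgetting $y$ shows that $\alpha_{12}$ does not depend on $y$. By Lemma \ref{four},
$$c(x_1;y,y')-c(x_2;y,y')\quad\text{does not depend on }y.$$
It follows that, for $\gamma_1,\gamma_2\neq\varepsilon$, the number
$$\Delta_j(\gamma_1,\gamma_2;\varepsilon)=c\bigl(x;(\gamma_1,j),(\varepsilon,j)\bigr)-c\bigl(x;(\gamma_2,j),(\varepsilon,j)\bigr)$$
is the same for all $x$ not lying over $P_j$. Since $c$ is $\pi$-invariant, $\Delta_j$ is invariant under simultaneous left translation of its arguments.

The pairs $\{(1,i),(\gamma,j)\}$ and $\{(\gamma^{-1},i),(1,j)\}$ define the same chord. Hence
$$\Delta_j(\gamma_1,\gamma_2;\varepsilon)=\Delta_i(\gamma_1^{-1},\gamma_2^{-1};\varepsilon^{-1})\qquad\text{for all }i\neq j.$$
Applying this three times, along the indices $2,1,3,2$, shows that $\Delta_2$ is invariant under simultaneous inversion. It is therefore also invariant under right translation.

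Put $f_D(\varepsilon)=c_D(\gamma_0\varepsilon,\varepsilon)$ and $h_D(\alpha)=\Delta_2(\alpha,\gamma_0;1)$. Right invariance gives (\ref{cfh}), and uniqueness is clear. The difference $h_D(\alpha)-h_D(\beta)=\Delta_2(\alpha,\beta;1)$ is invariant under simultaneous conjugation and under simultaneous inversion. Conjugating by $\beta$ gives $h_D(\beta\alpha\beta^{-1})=h_D(\alpha)$. Taking $\beta=\alpha^{-1}$ and inverting gives $h_D(\alpha^{-1})=h_D(\alpha)$. This proves (1).

We have $c_{\mu\cdot D}(\gamma,\varepsilon)=c_D(\mu_1^{-1}\gamma\mu_2,\mu_1^{-1}\varepsilon\mu_2)$, so (2) follows from (1) and uniqueness. For the derivation in (3), one has $c_D(\gamma,\varepsilon)=a_{1,2,\varepsilon}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The implication $(2)\Rightarrow(1)$ is obvious, and $(3)\Rightarrow(2)$ was proved in Subsection \ref{torus}. Let $Z$ be a $3$-expansion of $K_3$ in $\overline\A_3$. We must show that $g=1$, and that the coefficients of $Z$ cannot all be in $\ell^2$. This suffices, since $\ell^p\subset\ell^2$ for $p\leq2$.

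Write $c_b,f_b,h_b$ for the functions attached to $D_b$. Let a pure braid $b$ with $\varphi(b)=(\mu_1,\mu_2,\mu_3)$ act on functions on $\pi$ by $(b\cdot f)(\varepsilon)=f(\mu_1^{-1}\varepsilon\mu_2)$. By Lemma \ref{cocycle} and Proposition \ref{split},
\begin{equation}\label{cross}
f_{bb'}=f_b+b\cdot f_{b'},\qquad\text{and}\qquad f_k(\varepsilon)=w_{1,2,\varepsilon}(k)\quad\text{for }k\in K_3.
\end{equation}

\medskip\noindent{\bf The case $g\geq2$.}
Let $G\subset PB_3(M)$ be the subgroup defined by $\mu_1=\mu_2$. By (\ref{cross}), the map $b\mapsto f_b(1)$ is a homomorphism $G\to\CC$.

Map the unit tangent bundle of $M$ to the configuration space of two points, by sending a vector to its origin and to a nearby point in its direction. The fundamental group of this bundle has generators $a_1,b_1,\dots,a_g,b_g$ and a fiber class $\zeta$, with
$$\prod_{i=1}^g a_ib_ia_i^{-1}b_i^{-1}=\zeta^{\pm(2g-2)}.$$
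The images of these generators in $PB_2(M)$ satisfy $\mu_1=\mu_2$. The image of $\zeta$ lies in $K_2$ and has $w_{1,2,1}=\pm1$.

Lift the images of the $a_i$ and $b_i$ to $PB_3(M)$. Multiplying by motions of the third point alone, we may assume that $\mu_3=1$ for each lift. The corresponding product of commutators is an element $k$ of $K_3\cap[G,G]$. Therefore
$$0=f_k(1)=w_{1,2,1}(k)=\pm(2g-2),$$
a contradiction.

\medskip\noindent{\bf The case $g=1$.}
Write $\pi=\ZZ^2$ additively, and assume that $Z$ has $\ell^2$ coefficients. Extend each $h_b$ by $h_b(0)=0$; it is an even function. For each $\gamma$, the function $c_b(\gamma,\cdot)$ is in $\ell^2$. Apply (\ref{cfh}), first with $\gamma=0$, and then to the difference $c_b(\gamma,\cdot)-c_b(0,\cdot)$. We obtain
\begin{equation}\label{l2}
f_b+h_b\in\ell^2,\qquad\text{and}\qquad(1-T)h_b\in\ell^2\quad\text{for every translation }T.
\end{equation}

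Let $\chi$ be an even real function on $\ZZ^2$ with finite support, and write $\langle f,\chi\rangle=\sum_\varepsilon f(\varepsilon)\chi(\varepsilon)$. Since $h_b$ and $\chi$ are both even,
$$\langle(1-T)h_b,\chi\rangle=\tfrac12\langle(2-T-T^{-1})h_b,\chi\rangle=\tfrac12\langle(1-T)h_b,(1-T)\chi\rangle.$$
Write $f_b=(f_b+h_b)-h_b$. By (\ref{l2}) and the Cauchy--Schwarz inequality, there is a constant $C_{b,T}$, independent of $\chi$, such that
\begin{equation}\label{energy}
|\langle(1-T)f_b,\chi\rangle|\leq C_{b,T}\,\|(1-T)\chi\|_2 .
\end{equation}

Take the base points in general position. Let $a$ move the first point in a straight line along the first basis vector of the lattice, and let $b$ move the second point along the second basis vector. They act on functions by unit translations $T_1$ and $T_2$. During $k=aba^{-1}b^{-1}\in K_3$, the difference $z_1-z_2$ runs once around a fundamental parallelogram, which contains exactly one lattice point. So $f_k$ is, up to sign, the indicator function of one point. By (\ref{cross}),
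$$f_k=(1-T_2)f_a-(1-T_1)f_b.$$

For large $R$, let $\chi_R(\varepsilon)$ equal $1$ for $|\varepsilon|\leq R$, equal $2-\log|\varepsilon|/\log R$ for $R\leq|\varepsilon|\leq R^2$, and vanish for $|\varepsilon|\geq R^2$. Then $|\langle f_k,\chi_R\rangle|=1$. On the other hand, for an absolute constant $C$ and $i=1,2$,
$$\|(1-T_i)\chi_R\|_2^2\ \leq\ \frac{C}{(\log R)^2}\sum_{1\leq|\varepsilon|\leq R^2+1}\frac1{|\varepsilon|^2}\ =\ O\Bigl(\frac1{\log R}\Bigr).$$
By (\ref{energy}), $\langle f_k,\chi_R\rangle$ tends to $0$ as $R\to\infty$. This contradiction finishes the proof. \qed

\end{document}
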